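\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\def\mal{\! \cdot \!}
\def\t#1{\widetilde{#1}}
\def\b#1{\overline{#1}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\div{\operatorname{div}}
\def\Pic{\operatorname{Pic}}
\def\Supp{\operatorname{Supp}}
\def\Proj{\operatorname{Proj}}
\def\cone{\operatorname{cone}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}

\begin{document}

\title[GIT without Cox rings]{Geometric Invariant Theory \\ without Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
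\subjclass[2020]{14L24, 14L30, 14C20}

\begin{abstract}
For a connected reductive group acting on a factorial affine variety,
Arzhantsev and Hausen used orbit cones to classify the maximal open
subsets whose good quotient is quasiprojective or has the A2-property.
We prove such a classification for every algebraic group acting on a
normal variety, in any characteristic, and for geometric quotients as
well as good ones. There are always finitely many maximal subsets, and
finitely many polyhedral cones suffice to describe them. The GIT-fan
persists for reductive groups on $\QQ$-factorial affine varieties, and
none of these three conditions can be omitted. For point configurations
in projective space, we show that every good quotient has the
A2-property, so that orbit cones describe all of them.
\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ with an action of an algebraic group $G$ seldom has a
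quotient, and a basic problem of Geometric Invariant Theory is to list
the invariant open subsets $U \subseteq X$ that do. We consider three
types of quotients $U \to U \quot G$. A \emph{good categorical} quotient
parametrizes the closed orbits of $U$ and carries the sheaf of
invariants, see Definition~\ref{def:quot}. It is \emph{good} if the
quotient map is affine, and \emph{geometric} if its fibers are orbits.
A variety has the \emph{$A_k$-property} if any $k$ of its points lie in
an affine open subset. For normal varieties, $A_2$ amounts to
embeddability into a toric variety~\cite{Wl}. We let $A_\infty$ stand for
quasiprojectivity, and call $U$ \emph{$A_k$-maximal} if it is maximal
under saturated inclusion among the sets whose quotient has the
$A_k$-property.

Arzhantsev and Hausen~\cite[Thms.~3.2 and~3.5]{ArHa2} treated good
quotients for a connected reductive group acting on a factorial affine
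variety in characteristic zero. They attach to each point an orbit cone
in the character space of $G$. The sets of semistable points then
correspond to the cones of a fan, and the $A_2$-maximal sets correspond
to the maximal collections of orbit cones with pairwise overlapping
relative interiors. For a variety with finitely generated Cox ring, they
obtain a surjection onto its good sets from those of the total coordinate
space~\cite[Thm.~4.5]{ArHa2}. The case of a torus goes back
to~\cite{BBSw, BeHa, ArHa1}, and quasitori are treated
in~\cite{Ha2, ADHL}. All these classifications rest on a finitely
generated ring with some form of unique factorization.

In this paper, we show that no such ring is needed, and that the
assumptions on the group can be dropped too. We replace the character
space with the space $N$ of invariant rational Weil divisors modulo the
divisors of invariant rational functions. The \emph{orbit cone} of
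$x \in X$ is
$$
\omega(x) \ := \ \{[D]; \; D \text{ is invariant, effective and avoids } x\}
\ \subseteq \ N.
$$
For good quotients the divisors are taken on $X$ itself, and for the
other two types on a suitable equivariant blow-up. A point is
\emph{polystable} if its orbit is closed in some open subset with a
quotient. A collection of orbit cones of polystable points is
\emph{$k$-maximal} if any $k$ members (all members, for $k = \infty$)
share a relative interior point, and it is maximal with this property.

The space $N$ may have infinite dimension, and the orbit cones need not
be polyhedral. Nevertheless the following holds, see
Theorems~\ref{thm:main} and~\ref{thm:poly}.

\begin{introthm}
Let an algebraic group $G$ act on a normal variety $X$ over an
algebraically closed field. Fix one of the three types of quotients, and
let $2 \le k \le \infty$.
\begin{enumerate}
\item
Taking the orbit cones of the closed orbits defines a bijection from the
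$A_k$-maximal subsets of $X$ onto the $k$-maximal collections. Both sets
are finite.
\item
There are effective invariant divisors $D_1, \ldots, D_n$, independent
of~$k$, such that {\rm (i)} remains true if each $\omega(x)$ is replaced
with the polyhedral cone generated by the classes of those $D_i$ that
avoid $x$.
\end{enumerate}
\end{introthm}

For good quotients by reductive groups and finite $k$, statement~(i)
does not even require normality, see Proposition~\ref{prop:nonnormal}.

For good quotients by reductive groups in characteristic zero, finiteness
results were known before. They are due to
Bia\l ynicki-Birula~\cite{BB} for maximal sets, to
\'Swi\c{e}cicka~\cite{Sw} for $A_k$-maximal sets, and to
Benoist~\cite[Cor.~4]{Be} in the quasiprojective case. Recently,
Zhang~\cite{Zh1} proved that a stack of finite type has only finitely many
universally closed open substacks. A reduction to torus actions of a
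different kind, by a Hilbert--Mumford theorem, is given in~\cite{Zh2}.

Our proof takes from~\cite{Sw, ArHa1} the idea of gluing quotients along
saturated subsets, and from Hausen~\cite{Ha1} the use of Weil divisors.
It uses Benoist's theorem on quasiprojective open subsets for finiteness
when $k = \infty$. The substitute for finite generation is the
observation that, after stratifying $X$ by orbit dimension, having a
closed orbit in a given set with a quotient is an open condition. This
makes noetherian arguments available. They do not provide an algorithm
for finding the $D_i$.

Next we ask how far the GIT-fan extends. Here is the result, see
Theorem~\ref{thm:fan} and Example~\ref{ex:limits}. Its positive part is
in line with the variation of ample linearizations~\cite{DoHu, Th, Re}.
Together with the first theorem, it contains the statements
of~\cite{ArHa2} on factorial affine varieties recalled above.

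\begin{introthm}
Let a reductive group act on a $\QQ$-factorial affine variety $X$. Modulo
a subspace of finite codimension in $N$, the GIT-cones form a fan, which
is in order reversing bijection with the $A_\infty$-maximal good sets of
$X$. None of the conditions ``reductive'', ``$\QQ$-factorial'' and
``affine'' can be omitted.
\end{introthm}

The remaining restriction is the $A_2$-property. In general, orbit cones
cannot describe the quotients that lack it, see Example~\ref{ex:nonA2},
and we do not classify those. In the classical case, however, there are
none. We derive this from the matroid intersection theorem, see
Theorem~\ref{thm:config}.

\begin{introthm}
For the diagonal action of $\SL(n)$ on $(\PP^{n-1})^m$, and for the action
of the maximal torus on a Grassmannian, every good quotient of an open
subset has the $A_2$-property. Thus the $2$-maximal collections classify
all maximal good sets.
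\end{introthm}

\tableofcontents

\section{Quotients and their closed orbits}
\label{sec:back}

In this section, we fix the terminology and describe the $A_k$-maximal
sets, for finite $k$, by their closed orbits. Normality is not needed here.

The ground field $\KK$ is algebraically closed, of any characteristic.
Varieties are irreducible and separated, and points are closed. By $G$ we
denote a smooth algebraic group, not necessarily connected or affine, and
by $X$ a $G$-variety.

\begin{definition}
\label{def:quot}
A surjective invariant morphism $\pi \colon U \to Y$ from a $G$-variety to
a variety is a \emph{good categorical quotient} if
\begin{enumerate}
\item the map $\OO_Y \to (\pi_*\OO_U)^G$ is an isomorphism,
\item closed invariant subsets of $U$ have closed images,
\item every fiber contains exactly one closed orbit.
\end{enumerate}
It is a \emph{good quotient} if moreover $\pi$ is affine, and a
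\emph{geometric quotient} if moreover every fiber is an orbit;
compare~\cite{Do, Se, MFK}.
\end{definition}

We fix one of these three types. A \emph{quotient set} is an invariant
open subset $U \subseteq X$ that is empty or has a quotient of this type.
For the type ``good'' we also say \emph{good set}. If $G$ is reductive,
every affine $G$-variety has a good quotient~\cite{MFK}, and good sets are
the good $G$-sets of~\cite{ArHa2}.

The closed orbit of a fiber lies in the closure of every orbit of that
fiber, and $Y$ has the quotient topology. Hence $U \quot G := Y$ is
determined by $U$. It is normal if $U$ is so. A subset of $U$ is
\emph{saturated} if it is the inverse image of an open subset of $Y$.

All conditions of Definition~\ref{def:quot} are local on $Y$. So saturated
subsets are quotient sets, and we can glue as follows. Let
$W_1, \ldots, W_r$ be quotient sets such that every $W_i \cap W_j$ is
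saturated in $W_i$. Then the $W_i \quot G$ glue to a prevariety. If it is
separated, it is the quotient of $\bigcup W_i$, and every $W_i$ is
saturated in this union.

For an invariant open $U \subseteq X$, let $U^c$ be the set of points whose
orbit is closed in $U$. Suppose that $U$ is a quotient set. An invariant
open set containing a point of $U^c$ contains the whole fiber through that
point. For every invariant open $U' \subseteq X$, this gives
\begin{equation}
\label{eq:sat}
U = \{x \in X; \; \b{G \mal x} \cap U^c \ne \emptyset\},
\qquad
U' \text{ is saturated in } U \iff (U')^c \subseteq U^c.
\end{equation}

\begin{definition}
\begin{enumerate}
\item
A \emph{chart} is a nonempty quotient set $A$ such that $A \quot G$ is
affine.
\item
A finite subset of $X$ is \emph{compatible} if it lies in $A^c$ for some
chart $A$. A point $x$ is \emph{polystable} if $\{x\}$ is compatible.
\item
For finite $k$, a subset of $X$ is \emph{$k$-compatible} if all its
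nonempty subsets with at most $k$ elements are compatible.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:compat}
Let $2 \le k < \infty$. Then $U \mapsto U^c$ is a bijection from the
$A_k$-maximal quotient sets onto the maximal $k$-compatible subsets of $X$,
and there are only finitely many of these.
\end{proposition}

\begin{lemma}
\label{lem:meet}
For any two quotient sets $U, U'$, there is a set $W$ which is saturated in
both and satisfies $W^c = U^c \cap (U')^c$.
\end{lemma}

\begin{proof}
Let $\pi, \pi'$ be the quotient maps, and put
$$
V := U \setminus \pi^{-1}(\pi(U \setminus U')),
\qquad
W := U' \setminus (\pi')^{-1}(\pi'(U' \setminus V)).
$$
Then $V$ is saturated in $U$, the set $W$ is saturated in $U'$, and
$U^c \cap (U')^c \subseteq W \subseteq V \subseteq U'$. An orbit closed
in $W$ is closed in $U'$, hence in $V$, hence in $U$. Now
apply~\eqref{eq:sat}.
\end{proof}

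\begin{lemma}
\label{lem:noeth}
For every finite $k$, there are charts $A_1, \ldots, A_n$ such that every
compatible set with at most $k$ elements lies in some $A_i^c$.
\end{lemma}

\begin{proof}
The set $X_{<d}$ of points with orbit dimension less than $d$ is closed.
So the set $X_d$ of points with orbit dimension $d$ is locally closed. Let
$X'$ be the disjoint union of the $X_d$. It is a scheme of finite type
with the same points as $X$. For a chart $A$ with quotient map $\pi$, we
have
$$
A^c \cap X_d \ = \ (A \cap X_d) \setminus \pi^{-1}(\pi(A \cap X_{<d})),
$$
because the closed orbit of a fiber is its only orbit of least dimension.
Thus $A^c$ is open in $X'$. As $(X')^k$ is noetherian, the union of all the
open sets $(A^c)^k$ is the union of finitely many of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compat}]
We first check that $U \quot G$ has the $A_k$-property if and only if $U^c$
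is $k$-compatible. One direction is clear. For the other, let
$F \subseteq U^c \cap A^c$ be finite, where $A$ is a chart, and take $W$ as
in Lemma~\ref{lem:meet}. Then $W \quot G$ is open in the affine variety
$A \quot G$. So the image of $F$ has an affine neighbourhood in
$W \quot G$, which is open in $U \quot G$.

Every $k$-compatible set lies in a maximal one by Zorn's lemma. In view
of~\eqref{eq:sat}, it remains to show that there are finitely many maximal
$k$-compatible sets $S$ and that each has the form $U^c$.

Take $A_1, \ldots, A_n$ as in Lemma~\ref{lem:noeth}, and put
$I(x) := \{i; \; x \in A_i^c\}$. A set of at most $k$ points is compatible
if and only if their sets $I(x)$ have a common element. Consequently,
$x \in S$ and $I(y) \supseteq I(x)$ imply $y \in S$, by maximality. For
$x \in S$, Lemma~\ref{lem:meet} provides a quotient set $W_x$, depending
only on $I(x)$, with
$$
W_x^c \ = \ \bigcap_{i \in I(x)} A_i^c.
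$$
We have just seen that $S$ is the union of the $W_x^c$, where $x \in S$.
This leaves finitely many possibilities for $S$.

For $x, y \in S$, there is an $i \in I(x) \cap I(y)$, as $k \ge 2$. Both
$W_x$ and $W_y$ are saturated in $A_i$, so $W_x \cap W_y$ is saturated in
each of them. Hence the $W_x \quot G$ glue to a prevariety $Y$. The union
of any two of the pieces is an open subset of some $A_i \quot G$, so $Y$ is
separated. Thus $U := \bigcup_{x \in S} W_x$ is a quotient set, and
$U^c = S$.
\end{proof}

\section{Maximal quotients of normal varieties}
\label{sec:main}

Here we prove the classification by orbit cones. Except in
Proposition~\ref{prop:nonnormal}, the $G$-variety $X$ is normal from now on.

Let $p \colon \t X \to X$ be an equivariant proper birational morphism
from a normal $G$-variety, and write $\t U := p^{-1}(U)$. We call $p$
\emph{adapted} if, for every chart $A$, the set $\t X \setminus \t A$ is a
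possibly empty union of prime divisors. For good quotients the charts are
affine, so the identity is adapted, and we take $p = {\rm id}$. For the
other types, an adapted $p$ exists by Lemma~\ref{lem:adapted} below, and
we fix any one.

By a \emph{divisor} we mean a $G$-invariant Weil divisor $D$ on $\t X$
with rational coefficients, and we put $|D| := p(\Supp D)$. This is a
closed invariant subset of $X$. Let $N$ be the rational vector space of
divisors modulo the span of all $\div(f)$ with $0 \ne f \in \KK(X)^G$.
The \emph{relative interior} of a convex cone $\omega \subseteq N$ is
$$
\omega^\circ \ := \ \{w \in \omega; \; \text{for every } u \in \omega
\text{ there is } \varepsilon > 0 \text{ with } w - \varepsilon u \in \omega\}.
$$
In finite dimension this is the usual notion, and we always have
$\omega^\circ + \omega \subseteq \omega^\circ$.

\begin{definition}
\begin{enumerate}
\item
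The \emph{orbit cone} of $x \in X$ is
$\omega(x) := \{[D]; \; D \ge 0, \ x \notin |D|\}$. We write $\Omega$ for
the set of orbit cones of polystable points.
\item
A collection $\Psi \subseteq \Omega$ is \emph{$k$-connected} if the relative
interiors of any $k$ of its members, not necessarily distinct, have a
common point. For $k = \infty$, we require a point common to all the
relative interiors. A maximal $k$-connected collection is called
\emph{$k$-maximal}.
\item
For a collection $\Psi \subseteq \Omega$ and a quotient set $U$, we put
\begin{align*}
U(\Psi) & := \{x \in X; \; \omega(y) \in \Psi
\text{ for some polystable } y \in \b{G \mal x}\}, \\
\Psi(U) & := \{\omega(x); \; x \in U^c\}.
\end{align*}
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
Let an algebraic group $G$ act on a normal variety $X$, and let
$2 \le k \le \infty$. Then $\Psi \mapsto U(\Psi)$ and $U \mapsto \Psi(U)$
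are mutually inverse bijections
$$
\{k\text{-maximal collections in } \Omega\}
\ \longleftrightarrow \
\{A_k\text{-maximal quotient sets of } X\},
$$
and both sets are finite.
\end{theorem}

\begin{remark}
\label{rem:compare}
Let $G$ be connected and linear, let $X$ be factorial and affine, and
consider good quotients. The invariant integral divisors are then the
divisors of semiinvariant rational functions. Taking weights identifies
$N$ with the span of the weights of semiinvariants, modulo the span of the
weights of units. The orbit cones of~\cite{ArHa2} all contain the latter
subspace, and their images in $N$ are our cones $\omega(x)$.
\end{remark}

We begin the proof with the existence of $p$. After that, we show that the
relative interiors of the orbit cones detect compatibility.

\begin{lemma}
\label{lem:adapted}
There is an adapted morphism $p \colon \t X \to X$.
\end{lemma}

\begin{proof}
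Take $A_1, \ldots, A_n$ as in Lemma~\ref{lem:noeth} with $k = 1$. Let $p$
be the normalized blow-up of the product of the ideal sheaves of the sets
$X \setminus A_i$. It is equivariant. For every nonzero
$g \in \OO(A_i)^G$, the complement of $p^{-1}((A_i)_g)$ is a union of prime
divisors.

Let $A$ be any chart. Each $x \in A^c$ lies in some $A_i^c$. By
Lemma~\ref{lem:meet}, the affine varieties $A \quot G$ and $A_i \quot G$
share an open neighbourhood of the image of $x$, and hence one which is
principal in both. So there are $f_1, \ldots, f_r \in \OO(A)^G$, generating
the unit ideal, such that each $A_{f_j}$ has the form $(A_i)_g$.

Let $B \supseteq \t A$ be the complement of the union of all prime divisors
lying in $\t X \setminus \t A$. Then $B \setminus \t A$ has codimension at
least two. By normality, the $f_j$ extend to $B$ and generate the unit
ideal there. The set $B_{f_j} \setminus p^{-1}(A_{f_j})$ has pure
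codimension one and lies in $B \setminus \t A$, so it is empty. Thus
$B = \t A$.
\end{proof}

A \emph{boundary} of a chart $A$ is a divisor $D \ge 0$ with
$\Supp D = \t X \setminus \t A$. Since $p$ is adapted, every chart has a
boundary.

\begin{lemma}
\label{lem:interior}
If $x$ is polystable, then $\omega(x)^\circ$ is the set of classes of
boundaries of charts $A$ with $x \in A^c$.
\end{lemma}

\begin{proof}
Let $D$ be a boundary of such a chart, and let $E \ge 0$ be a divisor with
$x \notin |E|$. The closed invariant set $|E| \cap A$ does not meet the
fiber through $x$. So some $f \in \OO(A)^G$ vanishes on it and has
$f(x) \ne 0$. For small $\delta > 0$, the divisor
$D' := D + \delta \div(f)$ is a boundary of the chart $A_f$. Moreover,
$$
[D'] = [D], \qquad x \in (A_f)^c, \qquad \Supp E \subseteq \Supp D'.
$$
For small $\varepsilon > 0$, the divisor $D' - \varepsilon E$ is effective
and avoids $x$. This proves $[D] \in \omega(x)^\circ$.

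Conversely, any $w \in \omega(x)^\circ$ can be written as
$\varepsilon [D] + [E]$ with $\varepsilon > 0$ and $E$ as above. Then
$\varepsilon D' + E$ is a boundary of $A_f$ of class $w$.
\end{proof}

For $w \in N$, let $X(w)$ be the union of all charts that have a boundary
of class~$w$. For good quotients by reductive groups, the next statement
is essentially~\cite[Thm.~3.3]{Ha1}.

\begin{proposition}
\label{prop:ss}
\begin{enumerate}
\item
The set $X(w)$ is a quotient set with quasiprojective quotient. Every chart
with a boundary of class $w$ is saturated in $X(w)$, and
$$
X(w)^c \ = \ \{x \text{ polystable}; \; w \in \omega(x)^\circ\}.
$$
\item
Every quotient set $U$ with quasiprojective quotient is saturated in some
$X(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), cover $X(w)$ by charts $A_1, \ldots, A_r$ with boundaries $D_i$ of
class $w$. Any given such chart may be included in the cover. There are
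$n > 0$ and $f_i \in \KK(X)^G$ with $n(D_i - D_j) = \div(f_i/f_j)$. The
function $f_i/f_j$ is regular on $\t A_j$, with zero set
$\t A_j \setminus \t A_i$. Since $X$ is normal, we have
$p_*\OO_{\t X} = \OO_X$, and therefore
$$
f_i/f_j \ \in \ \OO(A_j)^G, \qquad A_i \cap A_j \ = \ (A_j)_{f_i/f_j}.
$$
So the $Y_i := A_i \quot G$ glue to a prevariety $Y$. It is separated,
because $Y_i \cap Y_j$ is affine and its algebra $\OO(Y_j)[f_j/f_i]$ is
generated by $\OO(Y_i)$ and $\OO(Y_j)$. The cocycle $(f_i/f_j)$ defines a
line bundle with sections whose nonvanishing loci are the affine sets
$Y_i$. This bundle is ample, so $Y$ is quasiprojective. The formula for
$X(w)^c$ follows from Lemma~\ref{lem:interior}.

For~(ii), we may assume $U \ne \emptyset$. Choose nonzero sections
$s_1, \ldots, s_r$ of an ample line bundle whose nonvanishing loci are
affine and cover $U \quot G$. Their inverse images $A_i \subseteq U$ are
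charts. Let $D$ be the closure in $\t X$ of the pullback of $\div(s_1)$ to
$\t U$, and let $\Delta$ be the sum of the prime divisors in
$\t X \setminus \t U$. For large $n$, the divisors
$$
D_i \ := \ D + \div(s_i/s_1) + n \Delta
$$
are effective, and the components of $D_i$ are exactly the prime divisors
that miss $\t A_i$. As $p$ is adapted, $D_i$ is a boundary of $A_i$. All
$D_i$ have the same class $w$, and so
$U^c = \bigcup A_i^c \subseteq X(w)^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a nonempty finite set of polystable points. Then
\begin{equation}
\label{eq:crit}
F \text{ is compatible} \quad \iff \quad
\bigcap_{x \in F} \omega(x)^\circ \ne \emptyset.
\end{equation}
Indeed, ``$\Rightarrow$'' follows from Lemma~\ref{lem:interior}. If $w$ lies
in the intersection, then $F \subseteq X(w)^c$, and the image of $F$ in the
quasiprojective variety $X(w) \quot G$ has an affine neighbourhood.

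Let $\mathcal S_k$ be the family of all sets $S$ of polystable points for
which $\{\omega(x); \; x \in S\}$ is $k$-connected. A maximal member of
$\mathcal S_k$ contains, along with $x$, every polystable point with the
same orbit cone. So the maximal members correspond bijectively to the
$k$-maximal collections. By~\eqref{eq:sat}, the bijections of the theorem
follow once we know that these members are exactly the sets $U^c$ with $U$
$A_k$-maximal.

For finite $k$, the criterion~\eqref{eq:crit} says that $\mathcal S_k$
consists of the $k$-compatible sets. Proposition~\ref{prop:compat} then
gives both the claim and finiteness.

For $k = \infty$, the members of $\mathcal S_\infty$ are the subsets of the
sets $X(w)^c$, and the claim follows from Proposition~\ref{prop:ss}. To
obtain finiteness, note that an $A_\infty$-maximal set $U$ is saturated in
one of the finitely many $A_2$-maximal sets $U'$. Then $U \quot G$ is a
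maximal quasiprojective open subset of the normal variety $U' \quot G$.
By~\cite[Thm.~1]{Be}, a normal variety over an algebraically closed field
has only finitely many such subsets.
\end{proof}

\begin{example}
The blow-up cannot be avoided in general. Let $\SL(2) \times \SL(2)$ act on
$X = \PP(\KK^2 \oplus \KK^2)$, and consider good categorical quotients. The
orbits are two lines and their complement. There are three maximal
quotient sets, obtained by removing one line or both, but $X$ has no
invariant prime divisor. After blowing up the lines, we have $N = \QQ^2$.
The orbit cones are the positive quadrant and its two rays, and each of
them forms a maximal collection.
\end{example}

We finally remove normality for reductive groups. The restriction to
finite $k$ is needed for finiteness, already for the trivial group; see
the introduction of~\cite{Be}.

\begin{proposition}
\label{prop:nonnormal}
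Let a reductive group $G$ act on an arbitrary variety $X$, and let $p$ be
the normalization. Then Theorem~\ref{thm:main} holds for good quotients and
$2 \le k < \infty$.
\end{proposition}

\begin{proof}
The morphism $p$ is affine, hence adapted. Proposition~\ref{prop:compat}
and Lemma~\ref{lem:interior} do not use normality of $X$. So we only need
``$\Leftarrow$'' in~\eqref{eq:crit}.

Let $F = \{x_1, \ldots, x_r\}$, and choose charts $A_i$ with
$x_i \in A_i^c$ and with boundaries of the same class. By
Proposition~\ref{prop:ss} for $\t X$, the union of the charts $\t A_i$ has
a quasiprojective good quotient $\t Y$, and each $\t A_i$ is saturated in
it. Since $p$ is finite, an orbit is closed in an invariant open set $V$
if and only if the orbits above it are closed in $\t V$.
By~\eqref{eq:sat}, each $A_i \cap A_j$ is therefore saturated in $A_i$, and
the $A_i \quot G$ glue to a prevariety $Y$.

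As $G$ is reductive, $\t Y \to Y$ is finite and surjective, so $Y$ is
separated. The property that every finite set has an affine neighbourhood
descends along finite surjections of varieties~\cite[Cor.~48]{Ko}. Hence
$Y$ has this property, and $F$ is compatible.
\end{proof}

\section{Passing to finitely many divisors}
\label{sec:poly}

In this section, we show that finitely many polyhedral cones carry all the
information needed in Theorem~\ref{thm:main}. Given effective divisors
$D_1, \ldots, D_n$, put
$$
\sigma(x) \ := \ \cone([D_i]; \; x \notin |D_i|) \ \subseteq \ \omega(x).
$$

\begin{theorem}
\label{thm:poly}
Let an algebraic group $G$ act on a normal variety $X$. There are effective
divisors $D_1, \ldots, D_n$ such that every set $S$ of polystable points
satisfies
$$
\bigcap_{x \in S} \sigma(x)^\circ \ne \emptyset
\quad \iff \quad
\bigcap_{x \in S} \omega(x)^\circ \ne \emptyset.
$$
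Consequently, Theorem~\ref{thm:main} holds for all $2 \le k \le \infty$
with $\sigma(x)$ in place of $\omega(x)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:ss}, the
$A_\infty$-maximal sets form a finite list $X(w_1), \ldots, X(w_l)$. Let
$V \subseteq N$ be the span of the $w_j$, and let $d(x)$ be the dimension of
the cone $\omega(x) \cap V$. The finitely many sets
$$
S_{j,d} \ := \ \{x \in X(w_j)^c; \; d(x) = d\}
$$
cover the set of polystable points.

Let $x \in S_{j,d}$, and choose linearly independent
$u_1, \ldots, u_d \in \omega(x) \cap V$. Since $w_j \in \omega(x)^\circ$,
the vector $u_0 := w_j - \varepsilon(u_1 + \ldots + u_d)$ lies in
$\omega(x) \cap V$ for some $\varepsilon > 0$. The cone generated by
$u_0, \ldots, u_d$ has dimension $d$ and contains $w_j$ in its relative
interior. Represent the $u_i$ by effective divisors avoiding $x$. These
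also avoid an open neighbourhood of $x$. As $X$ is noetherian, finitely
many such neighbourhoods cover $S_{j,d}$. Let $D_1, \ldots, D_n$ be the
divisors belonging to these finite covers, for all $j$ and $d$.

Now let $x \in S_{j,d}$ be arbitrary. Then $\sigma(x)$ lies in
$\omega(x) \cap V$, so its dimension is at most $d$. It contains a cone of
dimension $d$ with $w_j$ in the relative interior. Hence
\begin{equation}
\label{eq:wj}
w_j \ \in \ \sigma(x)^\circ \qquad \text{for all } x \in X(w_j)^c.
\end{equation}
Every element of $\sigma(x)^\circ$ lies in $\varepsilon w_j + \sigma(x)$ for
some $\varepsilon > 0$, and thus in $\omega(x)^\circ$. This proves
``$\Rightarrow$''. Conversely, if $w \in \omega(x)^\circ$ for all $x \in S$,
then $S \subseteq X(w)^c \subseteq X(w_j)^c$ for some $j$,
and~\eqref{eq:wj} applies.

It follows that the families $\mathcal S_k$ in the proof of
Theorem~\ref{thm:main} do not change when $\omega$ is replaced with
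$\sigma$. This gives the last assertion.
\end{proof}

\begin{remark}
The cones $\sigma(x)$ are orbit cones of the linear torus action on $\KK^n$
with weights $[D_1], \ldots, [D_n]$. In this sense, $\KK^n$ plays for an
arbitrary normal $G$-variety the role that the total coordinate space plays
in~\cite{ArHa2}. Forming the collections only from cones of polystable
points of $X$ is what makes the correspondence bijective.
\end{remark}

\section{The GIT-fan of a $\QQ$-factorial affine variety}
\label{sec:fan}

From now on we consider good quotients, so $p$ is the identity. Let
$\omega(X) \subseteq N$ be the cone of classes of effective divisors. The
\emph{GIT-cone} of $w \in \omega(X)$ is the intersection $\lambda(w)$ of all
orbit cones containing $w$. Fans are finite, and their cones need not be
pointed.

\begin{theorem}
\label{thm:fan}
Let a reductive group $G$, possibly disconnected, act on a normal affine
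variety $X$ on which every invariant Weil divisor is $\QQ$-Cartier.
\begin{enumerate}
\item
There are only finitely many cones $\omega(x)$, $x \in X$, and all belong
to $\Omega$. They contain a common subspace $N_0 \subseteq N$ of finite
codimension and are polyhedral modulo $N_0$.
\item
Modulo $N_0$, the GIT-cones form a fan with support $\omega(X)$. The
assignment $\lambda(w) \mapsto X(w)$ is an order reversing bijection from
this fan onto the $A_\infty$-maximal good sets.
\item
A point $x$ lies in $U(\Psi)$ if and only if $\omega(x)$ has a face in
$\Psi$. For $k$-maximal collections, $U(\Psi') \subseteq U(\Psi)$ holds if
and only if every member of $\Psi'$ has a face in $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every divisor $D \ge 0$, the set $X \setminus |D|$ is affine. So it is
a chart with boundary $D$, and we obtain
$$
X(w) \ = \ \{x \in X; \; w \in \omega(x)\}.
$$
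Let $w \in \omega(X)$, and let the Cartier divisor $D$ represent a positive
multiple of $w$. Then
$X(w) \quot G = \Proj \bigoplus_{n \ge 0} \Gamma(X, \OO(nD))^G$ is
projective over $X \quot G$. A saturated inclusion of $X(w)$ into a good set
thus induces a proper open embedding of quotients, and so is an equality.
By Proposition~\ref{prop:ss}, the $X(w)$ with $w \in \omega(X)$ are
precisely the $A_\infty$-maximal sets. They are finite in number by
Theorem~\ref{thm:main}, and hence so are the cones $\omega(x)$.

Let $x \in X(w)$ and $y \in \b{G \mal x} \cap X(w)^c$. We claim that
\begin{equation}
\label{eq:face}
\omega(y) \ = \ \{u \in \omega(x); \; w - \varepsilon u \in \omega(x)
\text{ for some } \varepsilon > 0\}.
\end{equation}
The inclusion ``$\subseteq$'' follows from $\omega(y) \subseteq \omega(x)$
and $w \in \omega(y)^\circ$. Conversely, let $u = [E]$ and
$w - \varepsilon u = [E']$ with $E, E' \ge 0$ avoiding $x$. The chart with
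boundary $\varepsilon E + E'$ is saturated in $X(w)$. It contains $x$, hence
also $y$, and so $u \in \omega(y)$.

We prove polyhedrality. For $x \in X^c$, we have $0 \in \omega(x)^\circ$, so
$\omega(x)$ is a linear subspace. For an invariant Cartier divisor $D$, the
stabilizer group scheme $G_x$ acts on the fiber of $\OO(D)$ at $x$ by a
character. If this character is trivial, then $\OO(D)$ has a nowhere
vanishing invariant section on the closed orbit $G \mal x$. By reductivity,
a power of this section extends to an invariant section on $X$, so
$[D] \in \omega(x)$. The character group of $G_x$ is finitely generated, and
thus $\omega(x)$ has finite codimension. The same then holds for
$N_0 := \bigcap_{x \in X^c} \omega(x)$, and $N_0$ lies in every orbit cone.

Choose invariant Cartier divisors $D_1, \ldots, D_r$ whose classes span
$N/N_0$. The algebra
$$
R \ := \ \bigoplus_{a \in \ZZ^r} \Gamma(X, \OO(a_1D_1 + \ldots + a_rD_r))
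$$
is the coordinate ring of a $G$-equivariant torus bundle over $X$. So $R^G$
has finitely many homogeneous generators. Let $E_1, \ldots, E_s$ be their
divisors of zeroes on $X$. If a homogeneous element of $R^G$ does not vanish
at $x$, then some monomial of the same degree in the generators does not
vanish at $x$. Hence $\omega(x)$ is generated by $N_0$ and the $[E_j]$ with
$x \notin |E_j|$.

The right hand side of~\eqref{eq:face} is the face of $\omega(x)$ containing
$w$ in its relative interior. Every polystable point lies in some $X(w)^c$.
So the faces of $\omega(x)$ are exactly the orbit cones of the polystable
points of $\b{G \mal x}$. This completes~(i) and gives the first claim
of~(iii). The second follows, since $U(\Psi') \subseteq U(\Psi)$ is
equivalent to $U(\Psi')^c \subseteq U(\Psi)$.

We turn to~(ii). We have
$$
\lambda(w) \ = \ \{v; \; X(v) \supseteq X(w)\}
\ = \ \bigcap_{y \in X(w)^c} \omega(y).
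$$
The relative interiors of these finitely many cones all contain $w$, so
their intersection is $\lambda(w)^\circ$. By Proposition~\ref{prop:ss} and
maximality of $X(w)$, it consists of the $v$ with $X(v) = X(w)$. Thus
$\lambda(w) \mapsto X(w)$ is a well defined order reversing bijection, and
the relative interiors of the GIT-cones partition $\omega(X)$.

It remains to show that every face $\tau$ of $\lambda(w)$ is a GIT-cone.
Choose $v \in \tau^\circ$. From $\lambda(v) \subseteq \lambda(w)$ and
$v \in \lambda(v)^\circ$ we get $\lambda(v) \subseteq \tau$. The morphism
$X(w) \quot G \to X(v) \quot G$ is proper and dominant, hence surjective. So
every $y \in X(v)^c$ lies in $\b{G \mal x}$ for some $x \in X(w)$. Since
$\tau \subseteq \omega(x)$, formula~\eqref{eq:face}, applied to $v$, gives
$\tau \subseteq \omega(y)$. Thus $\tau = \lambda(v)$.
\end{proof}

\begin{example}
\label{ex:limits}
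Theorems~\ref{thm:main} and~\ref{thm:poly} apply to the following actions,
but the conclusion of Theorem~\ref{thm:fan}~(ii) fails for each of them.
\begin{enumerate}
\item
\emph{$X$ is not affine.} Let $\KK^*$ act on $\KK^2 \setminus \{0\}$ by
scaling the second coordinate. Then $N = \QQ$, and the orbit cones are
$\{0\}$ and $\QQ_{\ge 0}$. The first is a face of the second. But neither of
the corresponding maximal sets $\KK^* \times \KK$ and $\KK \times \KK^*$
contains the other.
\item
\emph{$X$ is not $\QQ$-factorial.} Let $\KK^*$ act on a normal affine cone
over $E \times E$, where $E$ is an elliptic curve. Then
$N = \Pic(E \times E)_\QQ$, and $\omega(X)$ is the effective cone. Its
closure in the real N\'eron--Severi space is a round cone of dimension at
least three. So $\omega(X)$ is not the support of a fan.
\item
\emph{$G$ is not reductive.} Extend Nagata's linear action of $\CC^6$ on
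$\CC^{18}$ by the natural torus of dimension ten normalizing it. The
semiinvariants span the Cox ring of the blow-up of $\PP^2$ in nine very
general points~\cite{Muk}. So $\omega(X)$ is the effective cone of this
surface, which has infinitely many extremal rays.
\end{enumerate}
\end{example}

\section{Point configurations and Grassmannians}
\label{sec:config}

In this section, we discuss good sets that are maximal under saturated
inclusion, with no condition on the quotient variety. The following variant
of the standard construction of nonprojective small resolutions shows that
orbit cones do not describe them in general.

\begin{example}
\label{ex:nonA2}
Let $X \subseteq \KK^5$ be the factorial variety
$a_1b_1 + a_2b_2 = z(z-1)$. Let $\KK^*$ act with weights $1$, $-1$ and $0$
on $a$, $b$ and $z$. Consider
$$
U \ := \ \{a \ne 0, \ z \ne 1\} \ \cup \ \{b \ne 0, \ z \ne 0\}.
$$
Over each of the sets $z \ne 1$ and $z \ne 0$, it is the set of semistable
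points of a character. So $U$ has a good quotient which is proper over
$X \quot \KK^*$, and hence $U$ is maximal. All points with $a \ne 0$ and
$b = 0$ have the orbit cone $\QQ_{\ge 0}$. Those with $z = 0$ lie in $U$,
and those with $z = 1$ do not.
\end{example}

For the actions below, this does not happen. The good quotients of
Grassmannians that have the $A_2$-property were described by
\'Swi\c{e}cicka~\cite{Sw}; we show that there are no others.

\begin{theorem}
\label{thm:config}
Put $T := (\KK^*)^m$, and consider the action of $\GL(n) \times T$ on the
space of $(n \times m)$-matrices, of $\SL(n)$ on $(\PP^{n-1})^m$, or of $T$
on the Grassmannian $G(n,m)$. Then the quotient of every good set has the
$A_2$-property. In particular, Theorem~\ref{thm:main} with $k = 2$
classifies all maximal good sets.
\end{theorem}

The proof rests on a separation property of matroids. For
$B \subseteq \{1, \ldots, m\}$, put $e_B := \sum_{i \in B} e_i \in \QQ^m$.
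The base polytope of a matroid on $\{1, \ldots, m\}$ is the convex hull of
the $e_B$, where $B$ runs through its bases.

\begin{lemma}
\label{lem:matroid}
Let $M, M'$ be matroids of rank $n$ on $\{1, \ldots, m\}$ whose base
polytopes have disjoint relative interiors. Then there are a subset $J$ and
an integer $0 \le k \le n$ with
$$
|B \cap J| \ \le \ k \ \le \ |B' \cap J|
$$
for all bases $B$ of $M$ and $B'$ of $M'$, such that at least one of these
inequalities is strict for some $B, B'$.
\end{lemma}

\begin{proof}
Suppose that there is no common basis. By Edmonds' matroid intersection
theorem~\cite{Ed}, the rank functions satisfy
$r(J) + r'(\{1, \ldots, m\} \setminus J) < n$ for some $J$. Then
$k := r(J)$ is as required.

Now let $B_0$ be a common basis. For $i \in B_0$ and $j \notin B_0$, draw an
arc $i \to j$ if $(B_0 \setminus \{i\}) \cup \{j\}$ is a basis of $M$, and
an arc $j \to i$ if it is a basis of $M'$. The edges of a base polytope
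correspond to single exchanges~\cite{GGMS}. So the vectors $e_j - e_i$
belonging to the arcs of the first kind generate the tangent cone at
$e_{B_0}$ of the polytope of $M$. Those belonging to the arcs of the second
kind do the same for $M'$.

Suppose that every arc lies on a directed cycle. Summing over such cycles,
we find a vector $v$ which is a strictly positive combination of all the
generators of the first cone, and also of all those of the second. Then
$e_{B_0} + \varepsilon v$ lies in the relative interior of both polytopes
for small $\varepsilon > 0$, a contradiction.

So some arc $\alpha \to \beta$ lies on no directed cycle. Let $J$ be the set
of vertices from which $\alpha$ can be reached, including $\alpha$. No arc
enters $J$. Hence $\sum_{i \in J} s_i$ is nonpositive on the first tangent
cone and nonnegative on the second. The arc $\alpha \to \beta$ leaves $J$,
so this form does not vanish on both. Put $k := |B_0 \cap J|$.
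\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
Let $Z$ be the space of matrices and $G := \GL(n) \times T$. A good set for
the second or third action pulls back, along a principal bundle for $T$ or
$\GL(n)$, to a good set of $Z$ with the same quotient. So let
$U \subseteq Z$ be a good set, with quotient map $\pi$, and let
$x, y \in U^c$. By~\eqref{eq:crit} and the first step in the proof of
Proposition~\ref{prop:compat}, it suffices to show that $\omega(x)^\circ$
meets $\omega(y)^\circ$.

The charts of $Z$ are the sets $Z_f$ with $f \ne 0$ semiinvariant, and the
semiinvariants are the $T$-homogeneous polynomials in the maximal minors.
If $x$ or $y$ has rank less than $n$, then the only chart containing it is
$Z$. In that case $U = Z$ and we are done. Otherwise, taking $T$-weights
identifies $\omega(x)$ and $\omega(y)$ with the cones over the base polytopes
of the column matroids of $x$ and $y$.

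Assume that the relative interiors are disjoint, and take $J$ and $k$ from
Lemma~\ref{lem:matroid}. Split the rows into the first $k$ and the remaining
ones, and the columns into $J$ and its complement. Let $\mu(t) \in G$
multiply the first $k$ rows by $t$ and the columns in $J$ by $t^{-1}$. In
block form,
$$
z = (a,b,c,d) := \begin{pmatrix} a & b \\ c & d \end{pmatrix},
\qquad
\mu(t) \mal z = (a, tb, t^{-1}c, d).
$$
The $\mu$-weight of semiinvariants defines a linear form $\ell$ on $N$ with
$\ell(e_B) = k - |B \cap J|$. It is nonnegative on $\omega(x)$, nonpositive
on $\omega(y)$, and does not vanish on both. The columns of $x$ in $J$ have
rank at most $k$, and the columns of $y$ outside $J$ have rank at most
$n-k$. Moving $x$ and $y$ in their orbits, we may assume $c = 0$ for $x$ and
$b = 0$ for $y$.

Choose charts $Z_g \ni x$ and $Z_h \ni y$ saturated in $U$. For general
$a,b,c,d$, we have
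$$
z^+ := (a,b,0,d) \ \in \ Z_g, \qquad z^- := (a,0,c,d) \ \in \ Z_h.
$$
We now use the standard test for separatedness, compare the notion of
S-completeness in~\cite{AHLH}. For $t \ne 0$, the points $(a,b,tc,d)$ and
$(a,tb,c,d)$ lie in the same orbit. Since $U \quot G$ is separated,
$\pi(z^+) = \pi(z^-)$. So both points lie in a chart $Z_f \subseteq U$.

The point $z^0 := (a,0,0,d)$ is the limit of $\mu(t) \mal z^+$ for $t \to 0$
and of $\mu(t) \mal z^-$ for $t \to \infty$. As $f(z^\pm) \ne 0$, the
$\mu$-weight of $f$ is zero. Hence $f(z^0) = f(z^+) \ne 0$, and
$z^0 \in U$. Since $Z_g$ and $Z_h$ are saturated in $U$, both contain $z^0$.
This point is fixed by $\mu$, so $g$ and $h$ have $\mu$-weight zero.

By Lemma~\ref{lem:interior}, the classes of $\div(g)$ and $\div(h)$ lie in
$\omega(x)^\circ$ and $\omega(y)^\circ$, respectively. Thus $\ell$ vanishes
at a relative interior point of each of the two cones. As it does not change
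sign on either cone, it vanishes on both, a contradiction.
\end{proof}

\end{document}
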